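# A short proof of the Dong–Wong theorem on Bergman metrics of constant holomorphic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Wong proved a Carathéodory-type theorem for bounded pseudoconvex domains whose Bergman metric has constant negative holomorphic sectional curvature. We give a short proof of the full theorem. One Taylor expansion of the Bergman kernel yields the global map to the ball, its injectivity and the value of the curvature. The boundary extension follows by differentiating the resulting kernel formula. These steps are elementary and do not use pseudoconvexity. The omitted set is then shown to be pluripolar by a dimension count, which replaces the theorem of Pflug and Zwonek quoted in earlier proofs.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $n\ge1$. For a bounded domain $\Omega\subset\mathbb C^n$, let $A^2(\Omega)$ be the Bergman space, $K$ the Bergman kernel, and $g_{i\bar j}=\partial_i\bar\partial_j\log K(z,z)$ the Bergman metric. Curvature is normalized so that the metric with potential $-\lambda\log(1-|w|^2)$ has holomorphic sectional curvature $-2/\lambda$. The *Bergman representative coordinate* $T=(T_1,\dots,T_n)$ at $p\in\Omega$ is defined by
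$$
\sum_i T_i(z)\,g_{i\bar j}(p)=\frac{\partial}{\partial\bar t_j}\Big|_{t=p}\log\frac{K(z,t)}{K(t,t)},\qquad j=1,\dots,n. \tag{1}
$$

**Theorem** (Dong–Wong [DW2, Theorem 1.5]). *Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain whose Bergman metric has constant holomorphic sectional curvature $-c^2<0$. Assume:*

**(B)** *There are an open set $U\subset\Omega$ and a constant $C_0$ such that $|\partial_{z_j}K(z,t)|\le C_0|K(z,t)|$ for all $z\in\Omega$, $t\in U$ and $j=1,\dots,n$.*

**(C)** *If $q\in\partial\Omega$ and $\limsup_{z\to q}K(z,z)=\infty$, then for each $\varepsilon>0$ there is a neighborhood $U_\varepsilon$ of $q$ such that any two points of $U_\varepsilon\cap\Omega$ are joined in $\Omega$ by a piecewise $C^1$ path of length less than $\varepsilon$.*

*Then $n=2c^{-2}-1$. For every $p\in U$, the map $T$ is a biholomorphism from $\Omega$ onto*
$$
\mathcal B=\Big\{w:\ \sum_{i,j} w_i\,g_{i\bar j}(p)\,\bar w_j<2c^{-2}\Big\}
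$$
*less a relatively closed, possibly empty, pluripolar set. Moreover, $T$ extends to a homeomorphism $\overline\Omega\to\overline{\mathcal B}$.*

### Earlier proofs

Lu [Lu] proved that a bounded domain with a *complete* Bergman metric of constant holomorphic sectional curvature is biholomorphic to a ball.

The proof of the Theorem in [DW2] uses a formula for the diastasis and a characterization of the ball, both from [DW1]. It also uses the removability of pluripolar sets and a theorem of Pflug and Zwonek [PZ, Lemma 11]. The latter rests on the Ohsawa–Takegoshi theorem and on Sadullaev's theorem about sets with polar slices [Sa].

Huang and Li [HL] obtained a biholomorphism onto a ball less a pluripolar set without (B) and (C). They use Calabi's rigidity and extension theorems, together with [PZ]. Ebenfelt, Treuer and Xiao [ETX1] start from the Huang–Li embedding and combine a moment problem with unitary rotations. They show, without pseudoconvexity, that the omitted set is null and removable for $A^2$, and that the map can be taken to be $T$. For pluripolarity they quote [PZ].

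Recent extensions to other targets use Calabi's theorem with Irgens' $L^2$-envelope of holomorphy [Yu], or a new Calabi-type theorem [ETX2]. To my knowledge, the most direct existing route to the full Theorem, apart from the original, combines [HL], [ETX1], [PZ] and the boundary argument of [DW2].

### What is new

The contribution is the proof. It uses no result from the papers just discussed, and it simplifies each of the four steps.

1. **The global map.** The local isometry to the ball is a quotient of Taylor coefficients of $t\mapsto K(\cdot,t)$, and these are already defined on all of $\Omega$. One integral shows that the quotient maps into $\mathbb B$. No continuation along paths, Calabi theorem or Lu theorem is needed.

2. **The curvature and the image.** The moment problem comes from [ETX1] and from Treuer's appendix to [HL]. We write down its solution. This gives the curvature constant and the full measure of the image at once.

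3. **The boundary.** Condition (B) bounds the derivative of the map directly through the kernel formula. Boundary points not covered by (C) are handled by the inverse function theorem. As a result, the homeomorphic extension holds *without pseudoconvexity*.

4. **Pluripolarity.** A dimension count replaces both [PZ] and [Sa].

A reader willing to quote [PZ], as [DW2], [HL] and [ETX1] do, needs only Sections 2 and 3 and the opening remark of Section 4.

### Results quoted

Apart from basic function theory, Sections 2 and 3 use only the classical local form of a metric of constant curvature.

**(F1)** ([Bo]; [KN, Ch. IX, §7].) A Kähler metric of constant holomorphic sectional curvature $-2/\lambda<0$ has potential $-\lambda\log(1-|w|^2)$ in suitable holomorphic coordinates $w$ centered at any given point.

Section 4 uses two more standard facts. We write psh for plurisubharmonic.

**(F2)** (Ohsawa–Takegoshi [OT].) Let $D\subset\mathbb B$ be pseudoconvex, let $\psi$ be psh on $D$, and let $L$ be a point or a complex line. Every holomorphic $h$ on $D\cap L$ with $\int_{D\cap L}|h|^2e^{-\psi}<\infty$ has a holomorphic extension $f$ to $D$ with
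$$
\int_D|f|^2e^{-\psi}\le C_n\int_{D\cap L}|h|^2e^{-\psi}.
$$
Integration over a point means evaluation.

**(F3)** ([Kl, §§4.7, 5.2].) Pluripolarity is preserved by countable unions and by biholomorphisms. If a compact set $X$ is not pluripolar, there is $M\ge1$ such that every polynomial $P$ satisfies the Bernstein–Walsh inequality
$$
\sup_{\mathbb B}|P|\le M^{\deg P}\sup_X|P|.
$$

## 2. The map to the ball

**Proposition 1.** *Let $\Omega$ be a bounded domain whose Bergman metric has constant holomorphic sectional curvature $-2/\lambda<0$, and let $p\in\Omega$. There are a biholomorphism $F$ of $\Omega$ onto a domain $D\subset\mathbb B$, with $F(p)=0$, and a zero-free holomorphic function $\phi$ on $\Omega$, such that*
$$
K(z,t)=\phi(z)\overline{\phi(t)}\,\big(1-\langle F(z),F(t)\rangle\big)^{-\lambda}. \tag{2}
$$
*Moreover:*

(a) *The functions $\phi F^\alpha$, $\alpha\in\mathbb N_0^n$, form an orthogonal basis of $A^2(\Omega)$.*

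(b) *$\lambda=n+1$, and $|\phi|$ is a constant multiple of $|\det F'|$.*

(c) *$\mathbb B\setminus D$ has measure zero, and every function in $A^2(D)$ extends holomorphically to $\mathbb B$.*

(d) *$T=F'(p)^{-1}F$ and $\mathcal B=F'(p)^{-1}\mathbb B$, where $c^2=2/\lambda$.*

**Proof.** *Step 1: an orthogonal basis.* Let $F$ be the coordinate map of (F1), on a small ball $V$ about $p$. The function $\log K(z,z)+\lambda\log(1-|F(z)|^2)$ is pluriharmonic on $V$. It therefore equals $\log|\phi|^2$ for a zero-free holomorphic $\phi$ on $V$. Polarizing gives (2) on $V\times V$.

Write $(\lambda)_k=\lambda(\lambda+1)\cdots(\lambda+k-1)$ and $b_\alpha=(\lambda)_{|\alpha|}/\alpha!>0$, so that
$$
(1-\langle v,w\rangle)^{-\lambda}=\sum_\alpha b_\alpha v^\alpha\bar w^\alpha .
$$
The map $t\mapsto K(\cdot,t)/\overline{\phi(t)}$ is antiholomorphic with values in $A^2(\Omega)$. Expand it near $p$ in the coordinate $F(t)$:
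$$
K(\cdot,t)/\overline{\phi(t)}=\sum_\alpha b_\alpha\,e_\alpha\,\overline{F(t)^\alpha},\qquad e_\alpha\in A^2(\Omega).
$$
By (2), $e_\alpha=\phi F^\alpha$ on $V$. Pairing the expansion with $f\in A^2(\Omega)$ gives
$$
f(t)=\phi(t)\sum_\alpha b_\alpha\langle f,e_\alpha\rangle F(t)^\alpha\qquad\text{for $t$ near $p$}.
$$
So only $f=0$ is orthogonal to every $e_\alpha$. Taking $f=e_\beta$ and comparing coefficients gives
$$
\langle e_\beta,e_\alpha\rangle=\delta_{\alpha\beta}/b_\alpha. \tag{3}
$$

*Step 2: the global map.* Extend $\phi$ to $\Omega$ as $e_0$. Extend $F$ to the connected open set $\{\phi\ne0\}$ as the vector of quotients $e_\alpha/e_0$ with $|\alpha|=1$. By the identity theorem, $e_\alpha=\phi F^\alpha$ there for every $\alpha$. There are $(n)_k/k!$ multi-indices of length $k$, so (3) gives
$$
\int_\Omega|F|^{2k}|\phi|^2=\sum_{|\alpha|=k}\frac{k!}{\alpha!\,b_\alpha}=\frac{(n)_k}{(\lambda)_k}. \tag{4}
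$$
The $k$-th root of the right side tends to $1$. Hence $|F|\le1$ on $\{\phi\neq0\}$. By Riemann's extension theorem, $F$ is holomorphic on $\Omega$, and $|F|<1$ by the maximum principle. Now (a) holds, and the identity theorem gives (2) on $\Omega\times\Omega$.

By (a), a zero of $\phi$ would be a zero of every $f\in A^2(\Omega)$, including $f=1$. So $\phi$ is zero-free. If $F(s)=F(t)$, then (a) shows that $f/\phi$ takes the same value at $s$ and $t$ for every $f\in A^2(\Omega)$. Taking $f=1,z_1,\dots,z_n$ gives $s=t$. Thus $F$ is injective, and hence a biholomorphism onto a domain $D\subset\mathbb B$.

*Step 3: the moments.* Let $\mu$ be the push-forward of $|\phi|^2dV$ under $F$. By (3),
$$
\int w^\beta\bar w^\alpha\,d\mu=\delta_{\alpha\beta}\,\frac{\alpha!}{(\lambda)_{|\alpha|}}.
$$
Since $|F|<1$, the cases $k=0,1$ of (4) give $\lambda>n$. So there is a constant $\gamma>0$ for which $\gamma(1-|w|^2)^{\lambda-n-1}dV$ is a probability measure on $\mathbb B$. By the usual beta integral [Zh, Lemma 1.11], it has the same moments as $\mu$. By the Stone–Weierstrass theorem on $\overline{\mathbb B}$, the two measures are equal. Therefore $\mathbb B\setminus D$ is null, and
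$$
|\phi|^2=\gamma\,(1-|F|^2)^{\lambda-n-1}\,|\det F'|^2\quad\text{on }\Omega .
$$
The functions $\log|\phi|$ and $\log|\det F'|$ are pluriharmonic, while $\log(1-|F|^2)$ is not. This proves (b).

By (b), the map $h\mapsto\phi\cdot(h\circ F)$ is a constant multiple of a unitary map $A^2(D)\to A^2(\Omega)$. So (a) says that polynomials are dense in $A^2(D)$. Since $\mathbb B\setminus D$ is null, a sequence of polynomials that converges in $A^2(D)$ also converges in $A^2(\mathbb B)$. This proves (c).

Finally, (2) gives $g_{i\bar j}(p)=\lambda\langle\partial_iF(p),\partial_jF(p)\rangle$, and shows that the right side of (1) is $\lambda\langle F(z),\partial_jF(p)\rangle$. Thus $F'(p)T=F$ and $\mathcal B=\{w:|F'(p)w|<1\}$. This is (d). ∎

## 3. The boundary

**Proposition 2.** *In Proposition 1, assume also (B), (C) and $p\in U$. Then $F$ extends to a homeomorphism $\overline\Omega\to\overline{\mathbb B}$.*

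**Proof.** The inverse $S=F^{-1}:D\to\Omega$ is bounded. By (c), it extends holomorphically to $\mathbb B$, and $D$ is dense in $\mathbb B$.

*Step 1: $F$ and $\log|\det F'|$ have bounded gradients.* The logarithmic derivative of (2) is
$$
\frac{\partial_{z_j}K(z,t)}{K(z,t)}=\frac{\partial_j\phi(z)}{\phi(z)}+\lambda\,\frac{\langle\partial_jF(z),F(t)\rangle}{1-\langle F(z),F(t)\rangle}.
$$
At $t=p$, condition (B) gives $|\partial_j\phi/\phi|\le C_0$. By (b), this bounds the gradient of $\log|\det F'|$. For general $t\in U$ we then get
$$
|\langle\partial_jF(z),F(t)\rangle|\le4C_0/\lambda .
$$
Since $F(U)$ is a neighborhood of $0$, the derivative $F'$ is bounded.

*Step 2: $K(z,z)\to\infty$ as $|F(z)|\to1$.* We use Kobayashi's density argument [Ko]. Given $\varepsilon>0$, (a) provides a polynomial $Q$ with $\|1-\phi\,Q(F)\|_{A^2(\Omega)}\le\varepsilon$. By (2) and the inequality $|f(z)|\le\|f\|K(z,z)^{1/2}$,
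$$
1\le\Big(\varepsilon+(1-|F(z)|^2)^{\lambda/2}\sup_{\mathbb B}|Q|\Big)K(z,z)^{1/2}.
$$
Since $\varepsilon$ is arbitrary, the claim follows.

*Step 3: $F$ and $\log|\det F'|$ have finite limits at every $q\in\partial\Omega$.* Suppose first that $|F(z)|\to1$ as $z\to q$. By Step 2, condition (C) applies at $q$. Integrating the bounded gradients along the short paths in (C) shows that both functions satisfy the Cauchy criterion at $q$.

Otherwise there are points $z_k\to q$ with $F(z_k)\to a\in\mathbb B$, and then $S(a)=q$. The matrix $S'(a)$ is invertible, because the matrices $S'(F(z_k))^{-1}=F'(z_k)$ are bounded. So $S$ maps a neighborhood $O$ of $a$ biholomorphically onto a neighborhood $O'$ of $q$. Its local inverse agrees with $F$ on $S(O\cap D)$, which is a subset of $\Omega$ dense in $O'$. By continuity it agrees with $F$ on all of $O'\cap\Omega$. Hence both limits exist and are finite.

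*Step 4: the inverse.* We finish as in [DW2]. By Step 3, $F$ and $\log|\det F'|$ extend continuously to the compact set $\overline\Omega$. In particular, $|\det F'|$ has a positive lower bound. By Step 1 and Cramer's rule, $S'$ is bounded on $D$, and hence on $\mathbb B$. So $S$ is Lipschitz and extends to a continuous map $\overline{\mathbb B}=\overline D\to\overline\Omega$. The identities $S\circ F=\mathrm{id}$ and $F\circ S=\mathrm{id}$ pass to the closures. ∎

## 4. The omitted set is pluripolar

**Proposition 3.** *Let $D\subset\mathbb B$ be a pseudoconvex domain. Suppose that $E=\mathbb B\setminus D$ has measure zero and that every function in $A^2(D)$ extends holomorphically to $\mathbb B$. Then $E$ is pluripolar.*

**Remark.** By [PZ, Lemma 11], the complement of a bounded pseudoconvex domain is pluripolar near any boundary point at which $\limsup K(z,z)<\infty$. Here $E\subset\partial D$, and $D$ has the same Bergman kernel as $\mathbb B$, so Proposition 3 follows. We prove it directly in order not to rely on that theorem.

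The idea is to find a polynomial $P$ of low degree that acts as an approximate common denominator for all holomorphic functions on $D$. Testing it on a function with a pole at $a\in E$ forces $P(a)$ to be small. The link between rational approximation and pluripolarity is the theme of [Sa], and small polynomials are produced by counting in [Jo]. Step 1 uses Demailly's approximation argument [De].

**Proof.** Write $\|\cdot\|$ for the norm of $A^2(\mathbb B)$ and $\|\cdot\|_G$ for that of $A^2(G)$. Write $f_j$ for the homogeneous part of degree $j$ in the Taylor series of $f$ at $0$. Put
$$
R=en(2n)^n,\qquad r=1/(2R).
$$

Suppose that $E$ is not pluripolar. Since $D$ is dense, countably many sets $\Phi(r\mathbb B)$, with $\Phi\in\operatorname{Aut}(\mathbb B)$ and $\Phi(0)\in D$, cover $\mathbb B$. The hypotheses are invariant under $\operatorname{Aut}(\mathbb B)$. So we may assume that $0\in D$ and that the compact set
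$$
X=E\cap\{|z|\le r\}
$$
is not pluripolar. Take $M$ from (F3), and fix $\delta\in(0,1]$ and $\varepsilon>0$ with
$$
M^\delta<2,\qquad (2n)^{n+1}\varepsilon=(\delta/n)^n .
$$
Below, $C$ denotes constants independent of $f$, $j$, $k$ and $a$.

*Step 1: a Schwarz lemma. There is a domain $G\Subset D$ containing $0$ such that*
$$
\|f_j\|\le Ce^{\varepsilon j}\|f\|_G\quad\text{whenever $f\in A^2(G)$ vanishes to order at least $j$ at $0$.} \tag{5}
$$

Exhaust $D$ by domains $D_1\Subset D_2\Subset\cdots$, with $\{|z|\le\rho\}\subset D_1$ for some $\rho>0$. Let $u_\nu$ be the pluricomplex Green function of $D_\nu$ with pole $0$. This is the largest negative psh function on $D_\nu$ that is at most $\log|z|+O(1)$ near $0$ [Kl, §6.1]. The $u_\nu$ decrease to a negative psh function $u$ on $D$, with $u\ge\log|z|$ everywhere and $u\le\log|z|+O(1)$ near $0$.

We claim that $u=\log|z|$. Let $x\in D\setminus\{0\}$, and let $m\ge n$ be an integer. By (F2) there is a holomorphic $h$ on $D$ with
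$$
h(x)=e^{mu(x)},\qquad\int_D|h|^2e^{-2mu}\le C_n .
$$
The logarithmic pole of $u$ forces $h$ to vanish to order at least $m-n$ at $0$. Since $u<0$, the function $h$ lies in $A^2(D)$, so it extends to $\mathbb B$ with $\|h\|^2\le C_n$. For $|x|<s<1$, the Schwarz lemma on $s\mathbb B$ gives
$$
e^{mu(x)}\le C_s(|x|/s)^{m-n},
$$
with $C_s$ independent of $m$. Taking $m$-th roots and letting $m\to\infty$, then $s\to1$, proves the claim.

The $u_\nu$ are upper semicontinuous and decreasing. By compactness, some $u_\nu$ is therefore less than $\log\rho+\varepsilon$ on the sphere $|z|=\rho$. Put $G=D_{\nu+1}$. For $f$ as in (5), the definition of $u_\nu$ gives $|f|\le e^{ju_\nu}\sup_{D_\nu}|f|$. Hence $|f|\le C(\rho e^\varepsilon)^j\|f\|_G$ on that sphere, and Cauchy's estimate gives (5).

*Step 2: Taylor polynomials lie near a small subspace.* Let $k$ be large. Let $\mathcal P\subset A^2(\mathbb B)$ be the space of polynomials of degree at most $nk$, and let $N=\dim\mathcal P\le(2nk)^n$. Let $J:A^2(G)\to\mathcal P$ send a function to its Taylor polynomial. Restriction to $G$ is a right inverse of $J$ of norm at most $1$. So the singular values $\sigma_1,\dots,\sigma_N$ of $J$ are all at least $1$.

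Let $H_j\subset A^2(G)$ consist of the functions vanishing to order at least $j$ at $0$. Use the orthogonal decomposition
$$
(\ker J)^\perp=\bigoplus_{j=0}^{nk}(H_j\ominus H_{j+1}),
$$
and decompose $\mathcal P$ orthogonally by degree. Then $J$ is block triangular, and its diagonal blocks are the isomorphisms $f\mapsto f_j$. Taking the determinant and using (5), we get for large $k$
$$
\sigma_1\cdots\sigma_N\le(Ce^{\varepsilon nk})^N\le e^{2n\varepsilon kN}.
$$
Hence at most $2n\varepsilon N\le(\delta k/n)^n$ singular values exceed $e^k$. Let $W\subset\mathcal P$ be the span of the corresponding singular vectors. Then
$$
\dim W\le(\delta k/n)^n,\qquad\operatorname{dist}(Jf,W)\le e^k\|f\|_G\quad\text{for all }f\in A^2(G). \tag{6}
$$

*Step 3: a common denominator.* Let $\ell(h)$ be the coefficient of $(z_1\cdots z_n)^k$ in the Taylor series of $h$. Cauchy's estimate on the polydisc of radius $1/(2n)$ gives
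$$
|\ell(h)|\le C(2n)^{nk}\|h\|\qquad\text{for }h\in A^2(\mathbb B).
$$
The polynomials of degree at most $\delta k$ form a space of dimension greater than $(\delta k/n)^n\ge\dim W$. So one of them, $P$, satisfies
$$
\sup_{\mathbb B}|P|=1,\qquad\ell(Pw)=0\quad\text{for all }w\in W .
$$
For $f\in A^2(G)$ and $w\in W$ we have $\ell(Pf)=\ell(P\cdot Jf)=\ell(P\cdot(Jf-w))$. Thus (6) gives
$$
|\ell(Pf)|\le C(2n)^{nk}e^k\|f\|_G .
$$
For $|\alpha|=k$, apply this to $z_1^{k-\alpha_1}\cdots z_n^{k-\alpha_n}f$, whose norm is at most $\|f\|_G$. It follows that the coefficient of $z^\alpha$ in $Pf$ obeys the same bound. Since $\sum_{|\alpha|=k}|a^\alpha|\le(n|a|)^k$, we obtain
$$
|(Pf)_k(a)|\le C(R|a|)^k\|f\|_G\le C\,2^{-k}\|f\|_G\qquad(f\in A^2(G),\ |a|\le r). \tag{7}
$$

*Step 4: a function with a pole at $a$.* Let $a\in X$, so that $a\neq0$. The formula $h(\zeta a)=1/(1-\zeta)$ defines a holomorphic function on $D\cap\mathbb Ca$. Let $d$ be the distance to $\mathbb C^n\setminus D$. Since $a\notin D$, we have $|h|\,d\le1$ on $D\cap\mathbb Ca$. Since $D$ is pseudoconvex, $-2\log d$ is psh.

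By (F2), $h$ has a holomorphic extension $f$ to $D$ with $\int_D|f|^2d^2\le\pi C_n$. As $G\Subset D$, this gives $\|f\|_G\le C$, uniformly in $a$.

Now $(Pf)_k(a)$ is the coefficient of $\zeta^k$ in $P(\zeta a)/(1-\zeta)$. Since $\deg P\le k$, that coefficient is $P(a)$. So (7) gives $\sup_X|P|\le C2^{-k}$. By (F3),
$$
1=\sup_{\mathbb B}|P|\le C\,(M^\delta/2)^k
$$
for all large $k$. This contradicts $M^\delta<2$. ∎

## 5. Proof of the Theorem

Let $p\in U$ and $\lambda=2c^{-2}$. Proposition 1 gives $n=2c^{-2}-1$ and a biholomorphism $F:\Omega\to D=\mathbb B\setminus E$, with $E$ relatively closed. The domain $D$ is pseudoconvex because $\Omega$ is. By Proposition 1(c) and Proposition 3, $E$ is pluripolar. By Proposition 2, $F$ extends to a homeomorphism $\overline\Omega\to\overline{\mathbb B}$. By Proposition 1(d), composing with the linear map $F'(p)^{-1}$ turns these statements into the assertions about $T$ and $\mathcal B$. ∎
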